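\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}\newcommand{\pp}{\mathfrak{p}}
\newcommand{\B}{\mathcal{B}}\newcommand{\hr}{\h_{\rm reg}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\begin{document}
\title{Finite orbits of Artin groups on Stokes matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The search for algebraic solutions of an isomonodromy equation leads to the
finite orbits of a discrete group. For semisimple Frobenius manifolds this is
the braid group acting on triangular Stokes matrices \cite{D}. Boalch \cite{B}
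extended the equation and the action to all simple Lie algebras. We study the
finite orbits in this setting.

Let $\g$ be a complex simple Lie algebra of rank $n\ge2$, with Cartan
subalgebra $\h$, roots $\Phi$, Weyl group $W$ and Coxeter number $h$. Let
$\kk$ be the fixed subalgebra of the Chevalley involution. The system
\begin{equation}\label{lin}
\frac{dY}{dz}=\Bigl(u+\frac Vz\Bigr)Y,\qquad u\in\hr,\quad
V=\sum_{\alpha\in\Phi}V_\alpha\in\kk,
\end{equation}
has one independent Stokes matrix $S$, which lies in a maximal unipotent
subgroup $U$. It stays locally constant when $V$ satisfies
\begin{equation}\label{imd}
dV=[\omega,V],\qquad
\omega=\sum_{\alpha\in\Phi}V_\alpha\frac{d\alpha(u)}{\alpha(u)} .
\end{equation}
Analytic continuation of the solutions of \eqref{imd} gives an action on $U$ of
the Artin group $\B=\pi_1(\hr/W)$. By \cite{B} it is a restriction of the action
of De Concini, Kac and Procesi \cite{DKP}. The Stokes matrix of an algebraic
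solution has a finite orbit.

In type $A$ the action is the Hurwitz action on tuples of reflections with Gram
matrix $S+S^T$. Dubrovin and Mazzocco \cite{DM} found its finite orbits for
$\mathfrak{sl}_3$. Stefanov \cite{S} showed that in every rank they come from
finite Coxeter groups, and Michel \cite{M} gave a short proof for Euclidean
reflections. The finite orbits of rank two Fuchsian systems are also known
\cite{LT,LLL,BM}, and algebraic solutions for $\mathfrak{gl}_n$ are discussed
in \cite{TX}. We know of no classification results in types $D$ and $E$. These
types do not reduce to type $A$ through a linear representation, because the
eigenvalues of $u$ then obey linear relations and most braids are unavailable.

We classify the finite orbits in all simply laced types, up to finitely many
exceptions in each type (Theorem \ref{main}). Apart from the orbits that belong
to proper root subsystems, there is exactly one infinite family. It is
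parametrized by the torsion points of a torus of dimension $n$, and in type $A$
it consists of the orbits of the dihedral groups. The other finite orbits, which
we call exceptional, are finite in number. We do not list them.

We also construct an algebraic solution of \eqref{imd} for every simple $\g$
(Theorem \ref{sol}). It has no poles, and up to signs it has exactly
$(h+1)^{n-1}$ branches. In the simply laced case it satisfies
\[
u=\Theta(x),\qquad (V_\alpha,V_{-\alpha})=
\frac{c\,\alpha(\Theta(x))^2}{\alpha(x)^6\prod_{(\beta,\alpha)=1}\beta(x)},
\qquad x\in\h,
\]
where $\Theta$ is the polynomial vector field of degree $h+1$ from the theory of
Coxeter multiarrangements \cite{T,Y}. Its Stokes matrices have coordinates
$0,\pm1$ and form an exceptional orbit (Theorem \ref{orbit}). For $E_8$ this
orbit has $31^7$ points up to signs.

For the classification we enlarge a subdiagram by one vertex at a time, using
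only the finite orbits for $\mathfrak{sl}_3$. This is the method of \cite{S}.
We apply it to the generic points of the Zariski closure of the union of all
finite orbits; for surface automorphisms this closure is studied in \cite{CD}.
The algebraic solution comes from an unfolding, along the Kostant slice, of the
Airy connection of Kamgarpour and Sage \cite{KS} (see also \cite{JKY,HJ}). In
type $A_n$ the map $\Theta$ sends the critical points of a polynomial to its
critical values, as in \cite{Koch}, and one recovers the known solution attached
to the Frobenius manifold $A_{n+1}$.

\section{Action of the Artin group}

\subsection{The action on Stokes matrices}

Let $G$ be the adjoint group, $T$ the torus with Lie algebra $\h$, and $I$ the
Dynkin diagram. Let $e_i,f_i$ $(i\in I)$ be Chevalley generators. The Chevalley
involution $\theta$ is $-1$ on $\h$ and sends $e_i$ to $-f_i$. Its eigenspaces
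are $\kk$ and $\pp$. Put $K=G^\theta$ and $T_2=T\cap K$. The words ``up to
signs'' mean up to conjugation by the finite group $T_2$.

The elements $\dot s_i=\exp(-e_i)\exp(f_i)\exp(-e_i)\in K$ satisfy the braid
relations, so reduced words define lifts $\dot w$ of all $w\in W$. Let
$\chi_i:U\to\C$ be the homomorphism that gives the coefficient of $e_i$ in
$\log S$. The generators of $\B$ act on the right by
\begin{equation}\label{act}
S\sigma_i=\dot s_i^{-1}\exp(-ae_i)\,S\,\exp(-af_i)\,\dot s_i,
\qquad a=\chi_i(S).
\end{equation}
This is the holonomy of \eqref{imd} in the description of \cite[\S\S2--3]{B}.
Indeed, $S$ is the ordered product of the Stokes factors of the rays in a
half-plane. Since $\theta(Y(-z))$ solves \eqref{lin} together with $Y(z)$,
opposite rays carry factors related by $\theta$. When the ray with factor
$\exp(ae_i)$ leaves the half-plane, the ray with factor $\exp(-af_i)$ enters on
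the other side. Conjugation by $\dot s_i$ returns the product to $U$.

\begin{defn}
The \emph{support} of $S\in U$ is the set of roots that occur in $\log S$. We call
$S$ \emph{irreducible} if its support generates the root lattice.
\end{defn}

Equivalently, no $t\ne1$ in $T$ commutes with $S$. An element $t\in T$ that
commutes with $S$ commutes with both exponentials in \eqref{act}, and then
$\dot s_i^{-1}t\dot s_i$ commutes with $S\sigma_i$. The argument is reversible,
so irreducibility is a property of the orbit. A reducible $S$ lies in the
subgroup of a proper root subsystem.

A reduced word $i_1\dots i_N$ of the longest element $w_0$ gives coordinates
on $U$:
\begin{equation}\label{pbw}
S=\exp(t_1E_1)\cdots\exp(t_NE_N),\qquad
E_k=\Ad(\dot s_{i_1}\cdots\dot s_{i_{k-1}})e_{i_k}.
\end{equation}
Put $w=s_{i_1}\cdots s_{i_k}$ and $\sigma_w=\sigma_{i_1}\cdots\sigma_{i_k}$.
Write $S=S_1S_2$, where $S_1$ is the product of the first $k$ factors. This is
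the unique factorization with $S_1$ supported in $\Phi^+\cap w\Phi^-$ and $S_2$
in $\Phi^+\cap w\Phi^+$. Induction on $k$ gives
\begin{equation}\label{w}
S\sigma_w=\dot w^{-1}S_2\,\theta(S_1)\,\dot w,\qquad
t_{k+1}=\chi_{i_{k+1}}(S\sigma_w).
\end{equation}
In particular the maps \eqref{act} satisfy the braid relations.

\subsection{Subdiagrams}

From now on $\g$ is simply laced, except in Sections \ref{airy} and
\ref{airyorbit}. Roots have square length $2$.

For $J\subset I$ let $\Phi_J$ be the root subsystem spanned by $J$. We can write
uniquely $S=S_J\exp\nu$, with $S_J$ supported in $\Phi_J$ and $\nu$ in
$\Phi^+\setminus\Phi_J$. For $i\in J$, formula \eqref{act} becomes
\begin{equation}\label{levi}
S\sigma_i=(S_J\sigma_i)\exp(\Ad(\ell^{-1})\nu),\qquad
\ell=\dot s_i\exp(ae_i),\quad a=\chi_i(S).
\end{equation}
So the projection $S\mapsto S_J$ commutes with the group $\B_J$ generated by
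the $\sigma_i$, $i\in J$. The element $\ell$ acts trivially on the root spaces
orthogonal to $\alpha_i$. On each plane $\g_{\gamma+\alpha_i}\oplus\g_\gamma$ it
acts by $\left(\begin{smallmatrix}0&-1\\1&a\end{smallmatrix}\right)$.

\subsection{Trace functions}

Attach to $S$ the function $X(b,i)=\chi_i(Sb)$ on $\B\times I$. By \eqref{w}
its values are the coordinates of the points in the orbit of $S$. In type $A$
the relations below are the familiar skein relations \cite{CF}.

\begin{lem}\label{trace}
The map $S\mapsto X$ is a bijection from $U$ onto the set of functions that
satisfy
\begin{align}
X(b\sigma_j,i)&=X(b,i)&&\text{if $j=i$ or $j$ is not adjacent to $i$},\label{R1}\\
X(b\sigma_i\sigma_j,i)&=X(b,j)&&\text{if $i,j$ are adjacent},\label{R2}\\
X(b\sigma_i,j)+X(b\sigma_j,i)&=X(b,i)X(b,j)&&\text{if $i,j$ are adjacent}.\label{R3}
\end{align}
\end{lem}
\begin{proof}
A commutation move in the reduced word swaps two of the coordinates
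\eqref{pbw}. A calculation in $SL_3$ shows that the move $iji\to jij$ replaces
three consecutive coordinates $(a,c,d)$ by $(d,ad-c,a)$. Together with \eqref{w}
and $\chi_i(S\sigma_i)=\chi_i(S)$, this proves the relations. Injectivity
follows from \eqref{w}.

Now let $X$ satisfy the relations. We first show that
\begin{equation}\label{ribbon}
w\alpha_j=\alpha_i\quad\Longrightarrow\quad
\Ad(\dot w)e_j=e_i\ \text{ and }\ X(b\sigma_w,j)=X(b,i).
\end{equation}
If $w\ne1$, choose $k$ with $w\alpha_k<0$. If $k$ is not adjacent to $j$, write
$w=w's_k$. Otherwise $w(\alpha_j+\alpha_k)<0$ as well, and $w=w's_js_k$ with
additive lengths. For $s_k$ and $s_js_k$, the first assertion is a calculation in
rank two and the second is \eqref{R1} or \eqref{R2}. So \eqref{ribbon} follows by
induction on the length.

Define $S(b)$ by \eqref{pbw} with
$t_k=X(b\sigma_{i_1}\cdots\sigma_{i_{k-1}},i_k)$. The relations make $S(b)$
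independent of the reduced word. Compute $S(b)$ with a word $i\,i_2\dots i_N$,
and $S(b\sigma_i)$ with the word $i_2\dots i_N\,j$, where
$\alpha_j=-w_0\alpha_i$. By \eqref{ribbon} and \eqref{R1}, the last factor of
$S(b\sigma_i)$ is $\exp(X(b,i)e_i)$. Hence $S(b\sigma_i)=S(b)\sigma_i$, and $X$
is the function of $S(1)$.
\end{proof}

Relation \eqref{R2} gives $X(b\sigma_j,i)=X(b\sigma_i^{-1},j)$. So for adjacent
$i,j$ the sequence $y_t=X(b\sigma_i^t,j)$ satisfies
\begin{equation}\label{rec}
y_{t+1}+y_{t-1}=X(b,i)\,y_t .
\end{equation}

\section{Diagrams with two vertices}

For adjacent $i,j$ put $a=X(b,i)$, $d=X(b,j)$ and $c=X(b\sigma_i,j)$. The
projection of $Sb$ to $\{i,j\}$ is the unitriangular $3\times3$ matrix with entries
$a$, $d$ and $ad-c$. On such matrices \eqref{act} is, up to signs, the action on
triples of reflections. We use the classification of its finite orbits in the
following form.

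\begin{thm}[{\cite{DM}; see also \cite[\S4]{S}}]\label{DM}
There is a finite set $L\subset\C$ with the following property. If the orbit is
finite, $a\notin L$ and $d\ne0$, then
\begin{equation}\label{cayley}
a^2+c^2+d^2-acd=4 .
\end{equation}
\end{thm}

The set $L$ contains $0$ and the values taken on the tetrahedral, octahedral and
icosahedral orbits. Equation \eqref{cayley} says that the Gram matrix is
degenerate.

Let $\F\supset\C$ be an algebraically closed field. The formulas of Section 2 hold
for points of $U(\F)$. We write $[q]=q+q^{-1}$.

\begin{defn}
A point $S\in U(\F)$ is \emph{admissible} if \eqref{cayley} holds for all
$b\in\B$ and all adjacent $i,j$ with $a\notin\C$ and $d\ne0$. It is \emph{moving on}
$J\subset I$ if $\chi_j(S)\notin\C$ for every $j\in J$.
\end{defn}

Admissibility passes to $Sb$ and to $S_J$.

\begin{lem}\label{twist}
\textup{(a)} If the points with finite orbit are dense in an irreducible subvariety of
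$U$, then its generic point is admissible.

\textup{(b)} Let $S$ be admissible, let $i,j$ be adjacent, and suppose that
$X(b,i)=[p]\notin\C$ and $X(b,j)=[q]\ne0$. Then, after inverting $q$ if necessary,
$X(b\sigma_i^t,j)=[qp^t]$ for all $t\in\Z$.

\textup{(c)} If $S$ is admissible and moving on $J$, and $i\in J$, then $S\sigma_i^t$ is
moving on $J$ for all but finitely many $t$.
\end{lem}
\begin{proof}
(a) If $a$ is not constant and $d$ is not identically zero on the subvariety,
then Theorem \ref{DM} applies on a dense subset of it.

(b) The roots of \eqref{cayley}, as an equation for $c$, are $[qp]$ and
$[q^{-1}p]$. Now use \eqref{rec}.

(c) Since $p$ is transcendental over $\C$, we have $qp^t\in\C$ for at most one $t$.
\end{proof}

If $X(b,i)=[p]\notin\C$, every solution of \eqref{rec} is a linear combination of
$p^t$ and $p^{-t}$. A non-zero solution therefore vanishes for at most one $t$.

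\section{Constructions of finite orbits}

\subsection{Dihedral orbits}

Let $H$ be the lattice with basis $a_i$ $(i\in I)$. Fix a skew form on $H$ with
$\langle a_i,a_j\rangle=\pm1$ for adjacent $i,j$ and $0$ otherwise. The
transvections $\sigma_i(y)=y+\langle a_i,y\rangle a_i$ define a left action of $\B$
on $H$. For a character $\varphi:H\to\C^*$ put
\[
X_\varphi(b,i)=[\varphi(ba_i)].
\]
If $\langle a_i,a_j\rangle=\varepsilon=\pm1$, then
$\sigma_ia_j=a_j+\varepsilon a_i$, $\sigma_ja_i=a_i-\varepsilon a_j$ and
$\sigma_i\sigma_ja_i=-\varepsilon a_j$. So \eqref{R1}--\eqref{R3} hold, and
Lemma \ref{trace} gives a point $S_\varphi\in U$. We call these points
\emph{dihedral}.

\begin{lem}\label{dih}
The dihedral points form a closed subvariety of $U$. The orbit of $S_\varphi$ is
finite if and only if $\varphi$ has finite order.
\end{lem}
\begin{proof}
The map $\varphi\mapsto S_\varphi$ is a finite morphism, because
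$\chi_i(S_\varphi)=[\varphi(a_i)]$. Also $S_\varphi b=S_{\varphi\circ b}$. So the
orbit of $S_\varphi$ is finite exactly when that of $\varphi$ is. This holds
if $\varphi$ has finite order. Conversely, if the numbers
$\varphi(\sigma_i^ta_j)=\varphi(a_j)\varphi(a_i)^{\pm t}$ form a finite set, then
$\varphi(a_i)$ is a root of unity.
\end{proof}

If no $\varphi(a_i)$ has order $4$, then $S_\varphi$ is irreducible. So there are
infinitely many irreducible finite orbits.

\subsection{An algebraic solution for every simple Lie algebra}\label{airy}

Here $\g$ is any simple Lie algebra. We recall some facts from \cite{K,KR}. There
is a principal triple $(e,2\rho,f)$ with $e,f\in\pp$ and $\rho\in\kk$. The
centralizer $\g^y$ of a regular element $y\in\pp$ lies in $\pp$. Semisimple
elements of $\pp$ with the same invariants are conjugate under $K$.

Let $\g(k)$, $|k|\le h-1$, be the eigenspaces of $\ad\rho$. The space $\g^e$ has a
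basis $Q_i\in\g(d_i-1)$, where $d_1\le\dots\le d_n=h$ are the degrees of $W$. Every
point of the Kostant slice
\[
\Lambda=f+P_1Q_1+\dots+P_nQ_n\in\pp
\]
is regular and satisfies $\g=[\Lambda,\g]\oplus\g^e$. Dually,
$\g=\g^\Lambda\oplus[e,\g]$. For each $x\in\h$ exactly one $\Lambda$ has the same
invariants as $x$. This makes $P_1,\dots,P_n$ basic invariants of $W$, of degrees
$d_1,\dots,d_n$. Put $\partial_i=\partial/\partial P_i$. Then $D=\partial_n$ is
K.~Saito's primitive derivation.

By \cite[Lemma 6, Theorem 7, Lemma 9]{Y} there is a $W$-equivariant polynomial
map $\Theta:\h\to\h$, homogeneous of degree $h+1$, with the following properties.
\begin{itemize}
\item $D\Theta=x$, and $\alpha^3$ divides $\alpha(\Theta)$ for every root $\alpha$.
\item All the maps $\partial_i\Theta$ are polynomial.
\item The derivatives of $\Theta$ along a basis of $\h$ form a basis of the module
of polynomial maps $\delta:\h\to\h$ such that $\alpha^2$ divides $\alpha(\delta)$
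for all $\alpha$. The Jacobian of $\Theta$ is a non-zero constant times
$\prod_{\alpha>0}\alpha^2$.
\end{itemize}

\begin{lem}\label{cover}
The map $\Theta$ is finite. Its restriction to $Z=\Theta^{-1}(\hr)\subset\hr$ is a
connected unramified covering of $\hr$ of degree $(h+1)^n$.
\end{lem}
\begin{proof}
Let $x\ne0$, and let $\h_x$ be the intersection of the mirrors through $x$. For
$y\in\h_x$ the map $y\prod_{\alpha(x)\ne0}\alpha^2$ belongs to the module above,
and every element of the module takes its value at $x$ in $\h_x$. So the image of
$d\Theta_x$ is $\h_x$. As $d\Theta_x$ commutes with the stabilizer of $x$, it kills
$\h_x^\perp$ and is bijective on $\h_x$. Hence
$(h+1)\Theta(x)=d\Theta_x(x)\ne0$, and $\Theta$ is finite of degree $(h+1)^n$. Its
critical set is the union of the mirrors, which it maps into itself. Finally, $Z$
is the complement of a hypersurface in $\h$, so it is connected.
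\end{proof}

Locally on $\hr$ choose a holomorphic $g(x)\in K$ with $\Ad(g)x=\Lambda$. It is
algebraic, and unique up to right multiplication by $T_2$. For a $\g$-valued
function $F$ write $F'=\Ad(g^{-1})F$. If $F'$ takes values in $\h$, then
\begin{equation}\label{der}
(\partial_jF)'=\partial_j(F')+[g^{-1}\partial_jg,F'],
\end{equation}
so the component of $(\partial_jF)'$ in $\h$ is $\partial_j(F')$.

We say that $F$ has \emph{weight} $m$ if $F(tx)=t^m\Ad(t^\rho)F(x)$. This means
that its component in $\g(k)$ has degree $m+k$. For example, $\Lambda$ has
weight $1$.

Every equivariant polynomial map $\h\to\h$ is a combination of gradients of
invariants with invariant coefficients. So it extends to a $G$-equivariant
polynomial map $\g\to\g$. Let $C_i$ be the value at $\Lambda$ of the extension of
$\partial_i\Theta$. It is a polynomial in $P$ of weight $h+1-d_i$, with
$C_i'=\partial_i\Theta$. In particular $C_n=\Lambda$.

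\begin{lem}\label{flat}
There are $\kk$-valued polynomials $A_i(P)$ of weight $-d_i$, with $A_n=0$, such
that the operators $\nabla_i=\partial_i-zC_i-A_i$ commute for every $z$.
\end{lem}
\begin{proof}
By \eqref{der}, the component of $(DC_i-\partial_i\Lambda)'$ in $\h$ is
$D\partial_i\Theta-\partial_ix=0$. So $DC_i-\partial_i\Lambda$ is orthogonal to
$\g^\Lambda$ for generic $P$. The spaces $\g^\Lambda$ form a vector bundle, so this
holds for all $P$. Hence the equation
\[
[\Lambda,A_i]=DC_i-\partial_i\Lambda
\]
has a unique solution $A_i\in[e,\g]$ for each $P$, and the solution is polynomial.
By uniqueness it lies in $\kk$, has weight $-d_i$, and vanishes for $i=n$. Its
components have degree at most $h-1-d_i<h$, so $DA_i=0$. These two equations
give $[\nabla_n,\nabla_i]=0$.

The $C_i$ commute with each other, so $[\nabla_i,\nabla_j]=R_0+zR_1$. Here $R_0$ is a
polynomial of weight $-d_i-d_j$, and
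\[
R_1=\partial_jC_i-\partial_iC_j+[C_i,A_j]+[A_i,C_j].
\]
The Jacobi identity gives $D(R_0+zR_1)=z[\Lambda,R_0+zR_1]$. The coefficient of
$z^2$ shows that $R_1'\in\h$. By \eqref{der} the component of $R_1'$ in $\h$ is
zero, so $R_1=0$. The coefficient of $z$ now shows that $R_0'\in\h$, so $R_0$ is
generically semisimple. The basic invariants of $\g$, evaluated at $R_0$, are
polynomials of negative degree and hence vanish. Thus $R_0=0$.
\end{proof}

On the line $P_1=\dots=P_{n-1}=0$ the operator $\nabla_n$ is the Airy connection
of \cite{KS}.

\begin{thm}\label{sol}
Let $\xi=\Ad(g(x)^{-1})Q_n$. The formulas
\begin{equation}\label{V}
u=\Theta(x),\qquad V_\alpha=\frac{\alpha(u)}{\alpha(x)^2}\,\xi_\alpha,\qquad x\in Z,
\end{equation}
define an algebraic solution of \eqref{imd} without poles on $\hr$. Its values are
conjugate to $-\rho/(h+1)$. Up to signs it takes exactly $(h+1)^{n-1}$ values at
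each $u$. If $\g$ is simply laced, there is a constant $c\ne0$ such that
\begin{equation}\label{closed}
(V_\alpha,V_{-\alpha})=
\frac{c\,\alpha(u)^2}{\alpha(x)^6\prod_{\beta\in\Phi,\ (\beta,\alpha)=1}\beta(x)}
\qquad\text{for all }\alpha\in\Phi .
\end{equation}
\end{thm}
\begin{proof}
\emph{The equation.} The gauge transformation $g$ turns the connection of
Lemma \ref{flat} into $d-z\,du-\omega$, where $\omega=\sum A_i'\,dP_i-g^{-1}dg$
takes values in $\kk$. Flatness for all $z$ means that
\[
[du\wedge\omega]=0,\qquad d\omega=\tfrac12[\omega\wedge\omega].
\]
Let $\mathcal E=(h+1)^{-1}\sum d_iP_i\partial_i$ be the Euler field of $u$, and define
$V=\omega(\mathcal E)$. The first equation says that
$\omega=\sum V_\alpha\,d\alpha(u)/\alpha(u)$. Since $g(tx)=t^\rho g(x)$, the form
$\omega$ is invariant under dilations. Cartan's formula then gives
$0=dV+[V,\omega]$, which is \eqref{imd}.

Formula \eqref{der} for $F=\Lambda$ and $j=n$ reads $\xi=Dx+[x,\omega(D)]$. Since
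$Du=x$, this gives \eqref{V}. Moreover
\[
(h+1)\Ad(g)V=-\rho+\sum d_iP_iA_i,
\]
and the sum lies in $\bigoplus_{k>0}\g(k)$. So $V$ is conjugate to $-\rho/(h+1)$,
and $\xi$ spans the eigenspace of $\ad V$ for its lowest eigenvalue.

\emph{Non-vanishing.} Let $\alpha$ be a long root. Then $\Ad(g)\g_{-\alpha}$ is the
highest root space of some Borel subalgebra $\mathfrak b_1$ containing $\Lambda$.
The vector $Q_n$ spans the highest root space of
$\mathfrak b=\bigoplus_{k\ge0}\g(k)$. By the Bruhat decomposition, an element $v$ of
the unipotent group of $\mathfrak b$ moves $\mathfrak b_1$ to a Borel subalgebra
containing $\g(0)$. This subalgebra contains $\Ad(v)\Lambda\in f+\mathfrak b$, hence
all of $\g(-1)$. So $\mathfrak b_1$ is opposite to $\mathfrak b$, and the two highest
root spaces pair non-trivially. Thus $\xi_\alpha\ne0$ on $\hr$.

If $\g$ is not of type $C_n$ $(n\ge2)$, its long roots form an irreducible system of
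rank $n$. In type $C_n$ we have $\g=S^2\C^{2n}$, and $\xi$ is the square of a vector.
All coordinates of this vector are non-zero, so all $\xi_\alpha$ are non-zero. In
both cases $\xi_\alpha\ne0$ on an irreducible subsystem $\Psi$ of rank $n$.

\emph{The number of values.} Since $V$ is invariant under dilations, the points $x$
and $\zeta x$ with $\zeta^{h+1}=1$ give the same $u$ and, up to signs, the same $V$.
Conversely, suppose that $x$ and $\tilde x$ give the same $u$ and $V$. Their vectors
$\xi$ are then proportional. By \eqref{V} there is a number $\zeta$ such that
$\alpha(\tilde x)=\varepsilon_\alpha\zeta\alpha(x)$ with $\varepsilon_\alpha=\pm1$
for all $\alpha\in\Psi$. If $\alpha,\beta,\alpha+\beta\in\Psi$, the three signs agree,
because no root vanishes at $x$. So $\tilde x$ is a multiple of $x$, and the factor is
an $(h+1)$-st root of unity. Lemma \ref{cover} now gives the count.

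\emph{The closed formula.} Let $\g$ be simply laced. For generic $x$,
\[
(\xi_\alpha,\xi_{-\alpha})=(\Pi Q_n,Q_n),\qquad
\Pi=\prod_{\mu\in(\Phi\cup\{0\})\setminus\{\alpha\}}
\frac{\ad\Lambda-\mu(x)}{\alpha(x)-\mu(x)} .
\]
This is a rational function of degree $-2(h-1)$, holomorphic and non-zero on $\hr$.
The product shows that it has a pole of order at most $2$ on the mirror of $\alpha$,
at most $1$ on the mirror of $\beta$ when $(\beta,\alpha)=1$, and no pole on the
other mirrors. There are $2h-4$ such roots $\beta$. Comparing degrees, we see that the
function is a constant divided by $\alpha^2\prod\beta$. By $W$-equivariance the
constant does not depend on $\alpha$. This proves \eqref{closed}.
\end{proof}

\subsection{The orbit of this solution}\label{airyorbit}

\begin{thm}\label{orbit}
For every simple $\g$, the Stokes matrices of the solution \eqref{V} form one orbit
of $\B$ on $U/T_2$, of length $(h+1)^{n-1}$. If $\g$ is simply laced and $n\ge3$,
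these matrices are irreducible and not dihedral, and all their coordinates
\eqref{pbw} are $0$ or $\pm1$.
\end{thm}
\begin{proof}
Fix $u$. We first show that an element $V$ which is conjugate to $-\rho/(h+1)$ and
has no component in $\h$ is determined by the two Stokes matrices of \eqref{lin}. For
this we work in the simply connected group. If $V$ and $\tilde V$ have the same Stokes
matrices, then by \cite[\S2]{B} the two systems are related by a gauge transformation
$F(z)$, holomorphic for $z\ne0$, with $F(\infty)=1$.

The element $V$ lies inside an alcove, so there is a solution $H(z)z^V$ with $H$
entire, and likewise for $\tilde V$. Thus $F=\tilde Hz^{\tilde V}\kappa z^{-V}H^{-1}$
for a constant $\kappa$. Put $V_1=\Ad(\kappa^{-1})\tilde V$. Since $F$ is
single-valued, $\exp(2\pi iV_1)$ equals the regular element $\exp(2\pi iV)$. So $V_1$
lies in the Cartan subalgebra of $V$ and differs from $V$ by a vector of the coroot
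lattice. It is also conjugate to $V$. The affine Weyl group acts freely on alcoves, so
$V_1=V$. Hence $F$ is entire, $F=1$, and $\tilde V=V$.

Let $\mu_{h+1}$ be the group of $(h+1)$-st roots of unity. By Theorem \ref{sol}, our
Stokes matrices modulo $T_2$ are in bijection with a fibre of the connected covering
\[
Z/(W\times\mu_{h+1})\to\hr/W .
\]
The solution is $W$-equivariant, since one can take $g(wx)=g(x)\dot w^{-1}$. So $\B$
acts by the monodromy of this covering, which proves the first assertion.

Let $\g$ be simply laced and $n\ge3$. If $t\in T$ commutes with $S$, it commutes with
the second Stokes matrix $\theta(S)$. Then $\Ad(t)V=V$ by the first part of the proof.
All $V_\alpha$ are non-zero, so $t=1$ and $S$ is irreducible.

Next, every cycle of $\sigma_i$ has length $2$ or $3$. Indeed, let $\Theta(x)$ be a
generic point of the mirror of $\alpha_i$. Then $x$ lies on no other mirror. If $x$
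lies on this one, then $\Theta$ has ramification index $3$ at $x$, which gives a cycle
of length $3$. Otherwise $\Theta$ is unramified at $x$ and at $s_ix$. These two points
are not proportional, because $n\ge3$ and $\Theta(x)$ is generic. They give a cycle of
length $2$.

So $S\sigma_i^m=tSt^{-1}$ with $t\in T_2$, where the least such $m$ is $2$ or $3$.
Write $S=\exp(ae_i)\exp\nu$ as in \eqref{levi}, and suppose that $a\ne0$. Then
$\alpha_i(t)=1$, so $t$ acts by a sign on each plane
$\g_{\gamma+\alpha_i}\oplus\g_\gamma$. Every non-zero component of $\nu$ in such a plane
is therefore an eigenvector of $\ell^m$ with eigenvalue $\pm1$. There is such a
component, because $S$ is irreducible. Hence $a\in\{\pm1,\pm2\}$.

If $a=2\varepsilon$ with $\varepsilon=\pm1$, then $\varepsilon\ell$ is unipotent on each
plane and fixes these eigenvectors. Then $S\sigma_i$ is the conjugate of $S$ by
$\alpha_i^\vee(\varepsilon)\in T_2$, which contradicts $m>1$. So $X$ takes only the
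values $0,\pm1$. The left side of \eqref{cayley} equals $a^2+d^2-c(ad-c)$ and is then
at most $3$. Dihedral points satisfy \eqref{cayley}, so $S$ is not dihedral.
\end{proof}

\section{Extensions by one vertex}

We return to simply laced $\g$ and to points of $U(\F)$.

\begin{lem}\label{full}
If $S$ is admissible and moving on $I$, then $S=S_\varphi$ for some character
$\varphi:H\to\F^*$.
\end{lem}
\begin{proof}
Choose $\varphi(a_i)$ with $[\varphi(a_i)]=\chi_i(S)$. The diagram is a tree. By
Lemma \ref{twist}(b) we can therefore invert some of the $\varphi(a_i)$ so that
$X(\sigma_i,j)=X_\varphi(\sigma_i,j)$ on every edge. By \eqref{R3} this condition is
symmetric in $i$ and $j$.

Call $b\in\B$ \emph{good} if $Sb$ is moving on $I$ and the functions $X$ and
$X_\varphi$ agree at $(b,i)$ and $(b\sigma_i,j)$ for all adjacent $i,j$. The identity
is good. We claim that if $b$ is good and $Sb\sigma_k^t$ is moving on $I$, then
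$b\sigma_k^t$ is good. In fact the required equalities hold for every $t$.

For the vertices, and for the edges at $k$, they follow from \eqref{R1} and
\eqref{rec}. An edge that contains neither $k$ nor a neighbour of $k$ is not affected.
It remains to treat an edge $\{l,m\}$ where $l$ is adjacent to $k$ and $m\ne k$. Here
$\sigma_k$ and $\sigma_m$ commute. There are $p,q,r\notin\C$ with $[p]=X(b,k)$,
$[r]=X(b,m)$ and
\[
X_\varphi(b\sigma_k^t\sigma_m^s,l)=[qp^tr^s].
\]
Put $y_t=X(b\sigma_k^t\sigma_m,l)$. Apply Lemma \ref{twist}(b) to $b\sigma_k^t$ and the
vertices $m,l$. For all but finitely many $t$ it shows that $y_t$ is $[qp^tr]$ or
$[qp^tr^{-1}]$. All three sequences satisfy the recursion \eqref{rec} with coefficient
$[p]$. So $y_t$ agrees with one of the other two for all $t$. We have $y_0=[qr]$
because $b$ is good, and $[qr]\ne[qr^{-1}]$. Hence $y_t=[qp^tr]$, which proves the
claim.

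Let $\psi$ be the composite of $\varphi$ with the projection to the $\Q$-vector space
$\F^*/\C^*$. Take a reduced word $i_1\dots i_N$ of $w_0$, and consider the finitely many
vectors $v=\sigma_{i_1}\cdots\sigma_{i_k}a_i$ with $0\le k\le N$ and $i\in I$. We look
for a good $b$ with $\psi(bv)\ne0$ for all of them.

Put $b=\sigma_{k_1}^{t_1}\cdots\sigma_{k_R}^{t_R}$. Choose the sequence $k_1,\dots,k_R$
so that each $(\sigma_{i_1}\cdots\sigma_{i_k})^{-1}$ is of this form for suitable
exponents. Then each $\psi(bv)$ is a polynomial in $(t_1,\dots,t_R)$. It is non-zero,
because it takes the value $\psi(a_i)$. By the claim and Lemma \ref{twist}(c), $b$ is
good if $t_1,t_2,\dots$ are chosen successively outside certain finite sets. Such
exponents are Zariski dense, so the desired $b$ exists.

For this $b$ the claim shows successively that all $b\sigma_{i_1}\cdots\sigma_{i_k}$
are good. By \eqref{w} the points $Sb$ and $S_\varphi b$ have the same coordinates.
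\end{proof}

Let $I=J\cup\{j\}$, where $J$ is connected and $j\notin J$. The \emph{level} of a
root is its coefficient at $\alpha_j$. The root spaces of a given positive level form
an irreducible module over the Levi subalgebra of $J$ \cite{ABS}. So any root of that
level can be lowered to the lowest one, through roots, by subtracting simple roots of
$J$. Write $S=S_J\exp\nu$, and let $\nu_k$ be the part of $\nu$ of level $k$.

\begin{lem}\label{extend}
Let $S$ be admissible and moving on $J$, and suppose that $\nu_k\ne0$. Then there is
$b\in\B_J$ such that $Sb$ is moving on $J$ and the lowest root of level $k$ occurs in
the element $\nu$ of $Sb$. If $k=1$, one can choose $b$ so that $Sb$ is moving on $I$.
\end{lem}
\begin{proof}
Suppose that $\gamma+\alpha_i$ occurs in $\nu_k$, where $\gamma$ is a root and
$i\in J$. By \eqref{levi}, the $\gamma$-component of $\nu$ for $S\sigma_i^t$ satisfies
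the recursion \eqref{rec} with coefficient $\chi_i(S)$. It is not identically zero,
because $\ell$ does not preserve the line $\g_{\gamma+\alpha_i}$. So it vanishes for at
most one $t$. By Lemma \ref{twist}(c) we can choose $t$ so that $\gamma$ occurs and
$S\sigma_i^t$ is moving on $J$. Repeating this step, we reach the lowest root.

For $k=1$ the lowest root is $\alpha_j$, so now $\chi_j(Sb)\ne0$. Let $i$ be the
neighbour of $j$. By Lemma \ref{twist}(b) and (c), the point $Sb\sigma_i^t$ is moving on
$I$ for all but finitely many $t$.
\end{proof}

\section{General Stokes matrix in a finite orbit}

\subsection{Largest moving subdiagrams}

Let $S\in U(\F)$ be admissible and not defined over $\C$. By \eqref{w} some point of
its orbit is moving on a vertex. Let $m$ be the largest value of $|\Phi_J|$, where $J$
runs over the connected subdiagrams on which some point of the orbit is moving.

For connected $J$ and $\beta\in\Phi^+\setminus\Phi_J$ put
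$\Phi_\beta=\Phi\cap(\Q\Phi_J+\Q\beta)$. Call $\beta$ \emph{forbidden} for $J$ if
\[
\beta\not\perp\Phi_J,\qquad \Phi_\beta\subset\Z\Phi_J+\Z\beta,\qquad |\Phi_\beta|>m .
\]
Let $M(J)$ be the monoid generated by the positive roots that are not forbidden.

\begin{lem}\label{support}
If $S$ is moving on $J$, then its support lies in $M(J)$.
\end{lem}
\begin{proof}
Suppose not, and let $\beta$ be a root of least height in the support and outside
$M(J)$. Then $\beta$ is forbidden. Choose a real linear form $\lambda$ whose zeros in
$\Phi$ are exactly the roots of $\Phi_\beta$. Factor $S=S_-S_0S_+$, where the factors
are supported in the positive roots with $\lambda<0$, $\lambda=0$ and $\lambda>0$.

The root $\beta$ lies in the support of $S_0$. To see this, work modulo the root
subgroups of height greater than that of $\beta$. There $S=S'S''$, where $S'$ is
supported in $M(J)$, and $S''$ is central and supported outside $M(J)$, with $\beta$ in
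its support. The elements supported in $M(J)$ form a subgroup, which is the product of
its root subgroups in any order. So the three factors of $S'$ are supported in $M(J)$.
By uniqueness of the factorization, $\log S_0$ and $\log S''$ have the same
$\beta$-component.

The roots with $\lambda>0$, together with $\Phi_\beta\cap\Phi^+$, form a positive system
$w\Phi^+$. We have $w^{-1}\Phi_\beta=\Phi_{I'}$ for a subdiagram $I'$, which is
connected because $\beta\not\perp\Phi_J$. The simple roots of $J$ are simple in
$\Phi_\beta$. So $w^{-1}$ maps them to the simple roots of a subdiagram $J'\subset I'$
that omits one vertex. By \eqref{w},
\[
S\sigma_w=\dot w^{-1}S_0\,S_+\theta(S_-)\,\dot w,
\qquad\text{so}\qquad (S\sigma_w)_{I'}=\dot w^{-1}S_0\dot w .
\]
The last point is admissible and moving on $J'$. Its support contains $w^{-1}\beta$,
which has level one because $\Phi_\beta\subset\Z\Phi_J+\Z\beta$. So $\nu_1\ne0$ for this
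point. Lemma \ref{extend}, applied to the diagram $I'$, gives a point in the orbit of
$S$ that is moving on $I'$. This contradicts $|\Phi_\beta|>m$.
\end{proof}

\begin{lem}\label{max}
If $S$ is irreducible, then some point of its orbit is moving on $I$.
\end{lem}
\begin{proof}
We may assume that $S$ is moving on a connected $J$ with $|\Phi_J|=m$. Suppose that
$J\ne I$. We show that $S$ is reducible.

Consider a root $\beta\in\Phi^+\setminus\Phi_J$ that is neither forbidden nor orthogonal
to $\Phi_J$. Then $\Phi_\beta$ is irreducible, $J$ is obtained from its diagram by
deleting an end vertex, and $\beta$ has level at least $2$ there. By the tables of roots
in \cite{Bou}, the pair $(J,\Phi_\beta)$ is of type $(A_6,E_7)$, $(D_7,E_8)$ or
$(A_7,E_8)$. (For $(A_5,E_6)$, $(D_6,E_7)$ and $(E_7,E_8)$ the only root of level $2$ is
the highest root, which is orthogonal to $\Phi_J$.) This leaves four cases.

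1. \emph{There is no such $\beta$.} By Lemma \ref{support} the support of $S$ lies in
the orthogonal sum $\Z\Phi_J\oplus\Z(\Phi\cap\Phi_J^\perp)$. This is a proper sublattice,
because $\Phi$ is irreducible.

2. \emph{$J$ is $A_6$ in $E_7$, or $D_7$ in $E_8$.} The levels are at most $2$, and the
roots of level one are forbidden. So the support consists of roots of even level.

3. \emph{$J$ is $A_6$ in $E_8$.} The orthogonal complement of $\Z\Phi_J$ in the root
lattice has rank $2$ and determinant $7$. So it contains at most one pair of roots
$\pm\delta$. A system $\Phi_\beta$ of type $E_7$ is the orthogonal complement of a root,
which must be $\pm\delta$. Hence $M(J)$ lies in a sublattice of type $E_7\oplus A_1$.

4. \emph{$J$ is $A_7$ in $E_8$.} In the numbering of \cite{Bou}, $J=I\setminus\{2\}$. The
levels are at most $3$, and $\nu_1=0$ by Lemma \ref{support}. If $\nu_2=0$, the support
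has only the levels $0$ and $3$, and $S$ is reducible.

Suppose that $\nu_2\ne0$. By Lemma \ref{extend} we may assume that the lowest root of
level two,
\[
\gamma=\alpha_1+2\alpha_2+2\alpha_3+3\alpha_4+2\alpha_5+\alpha_6,
\]
occurs in $\nu$. Now apply Lemma \ref{support} to $J_0=\{3,\dots,8\}$, which has type
$A_6$. The positive roots $\beta$ outside $\Phi_{J_0}$ fall into the following classes,
according to their coefficients at $\alpha_1$ and $\alpha_2$:
\[
\begin{array}{l|ccccccc}
\text{class}&(1,0)&(0,1)&(1,1)&(1,2)&(2,2)&(1,3)&(2,3)\\ \hline
\text{roots}&7&21&35&21&7&1&7\\
\Phi_\beta&A_7&D_7&E_7&D_7&E_7&A_6A_1&A_7
\end{array}
\]
Here $m=56$, so the classes $(0,1)$, $(1,1)$ and $(1,2)$ are forbidden for $J_0$. The
class $(1,2)$ of $\gamma$ is not a sum of the remaining classes, so $\gamma\notin M(J_0)$.
But both $S$ and $S_J$ are supported in $M(J_0)$, and hence so is $\exp\nu$. This is a
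contradiction.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\g$ be of type $A_n$ $(n\ge2)$, $D_n$, $E_6$, $E_7$ or $E_8$. There is a finite set
$\mathcal X\subset U$ of irreducible, non-dihedral points with the following property.
An irreducible $S\in U$ has a finite orbit under the Artin group if and only if either
$S=S_\varphi$ for a character $\varphi$ of finite order, or $S\in\mathcal X$. For $n\ge3$
the set $\mathcal X$ has at least $(h+1)^{n-1}$ points up to signs.
\end{thm}
\begin{proof}
Let $\mathcal X$ be the set of all irreducible, non-dihedral points with finite orbit. By
Lemma \ref{dih} and Theorem \ref{orbit}, we only have to show that $\mathcal X$ is finite.

Consider the Zariski closure in $U$ of the set of all points with finite orbit. It has
finitely many irreducible components, and the points with finite orbit are dense in each
of them. Let $\mathcal Z$ be a component of positive dimension that contains an irreducible
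point. Let $S$ be its generic point, with $\F$ the algebraic closure of $\C(\mathcal Z)$.

The point $S$ is admissible by Lemma \ref{twist}(a), and it is not defined over $\C$. It is
irreducible, because its support contains the support of every point of $\mathcal Z$. By
Lemmas \ref{max} and \ref{full}, $S$ is dihedral. The dihedral points form a closed set, so
every point of $\mathcal Z$ is dihedral. Thus each point of $\mathcal X$ is a component of
dimension zero, and $\mathcal X$ is finite.
\end{proof}

\section{Conclusion}

For simply laced $\g$, the irreducible Stokes matrices of the algebraic solutions of
\eqref{imd} are dihedral, with finitely many exceptions. The solution \eqref{V} provides
such exceptions in each of the types $D$ and $E$.

The set $\mathcal X$ itself remains to be determined. In type $A$ it is described by the
irreducible finite Coxeter groups of rank at least three \cite{S}. We do not know what
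replaces these groups in types $D$ and $E$, and our proof gives no explicit upper bound for
$|\mathcal X|$.

For the types that are not simply laced we have proved only the existence statements of
Theorems \ref{sol} and \ref{orbit}. An extension of the classification to them would have
to begin with analogues of Theorem \ref{DM} for $B_2$ and $G_2$.

\end{document}
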